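\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calF}{\mathcal F}
\newcommand{\calR}{\mathcal R}
\newcommand{\bda}{{\bm a}}
\newcommand{\bdb}{{\bm b}}
\newcommand{\bdc}{{\bm c}}
\newcommand{\bde}{{\bm e}}
\newcommand{\bdg}{{\bm g}}
\newcommand{\bdp}{{\bm p}}
\newcommand{\bdu}{{\bm u}}
\newcommand{\bdv}{{\bm v}}
\newcommand{\bdx}{{\bm x}}
\newcommand{\bdH}{{\bm H}}
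\newcommand{\bdY}{{\bm Y}}
\newcommand{\bdalpha}{{\bm\alpha}}
\newcommand{\bdbeta}{{\bm\beta}}
\newcommand{\bdgamma}{{\bm\gamma}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Blow-up algebras of secant varieties of balanced scrolls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lin and Shen on the Rees algebras and fiber cones of the secant varieties of balanced rational normal scrolls. In the first part, the Sagbi basis, the defining equations and the singularities are deduced from the fact that a determinant is affine in every rank one direction. In the second part, the regularity, the $a$-invariant, the reduction number and the Gorenstein property are read off from the interior lattice points of a cone. The computation also corrects the Gorenstein classification and one case of the regularity formula.
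\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an ideal generated by forms of one degree in a polynomial ring $R$ over a field $\KK$. Its \emph{Rees algebra} $\calR(I)=R[It]$ and its \emph{fiber cone} $\calF(I)=\calR(I)\otimes_R\KK$ describe the graph and the image of the rational map given by these forms. We identify $\calF(I)$ with the subalgebra of $R$ generated by the forms, graded so that they have degree $1$. One would like to know the equations, the singularities and the numerical invariants of these two algebras.

The ideals considered here are determinantal. Fix integers $2\le r\le c$ and $d\ge1$, and put $N=c+(r-1)d$ and $R=\KK[x_1,\dots,x_N]$. From now on, $I$ is the ideal of maximal minors of the \emph{extended Hankel matrix}
\[
\bdH=\bdH_{r,c,d}\coloneqq
\begin{pmatrix}
x_1&x_2&\cdots&x_c\\
x_{1+d}&x_{2+d}&\cdots&x_{c+d}\\
\vdots&\vdots&&\vdots\\
x_{1+(r-1)d}&x_{2+(r-1)d}&\cdots&x_{N}
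\end{pmatrix}.
\]
These ideals define the balanced rational normal scrolls ($r=2$) and their secant varieties.

Conca, Herzog and Valla \cite{CHV} treated the case $r=2$ by Sagbi deformation, and Sammartano \cite{Sam} later found the equations for all scrolls. Extending work of Conca \cite{Conca} for $d=1$, Nam \cite{Nam} proved that $\ini(I^k)=\ini(I)^k$ and presented the Rees algebra of $\ini(I)$. The fiber cone of $\ini(I)$ is a $(d+1)$-spread Veronese algebra in the sense of \cite{EHQ}, and Dinu \cite{Dinu} studied its Gorenstein property as an Ehrhart ring. Building on these papers, Lin and Shen \cite[Theorem 1.1]{LS} gave the equations of $\calR(I)$ and $\calF(I)$, together with the singularities and invariants of $\calF(I)$. Theirs is the only proof of the whole theorem that we know. Its first half rests on Nam's theorem, which is obtained from the symbolic powers of the ideals of minors of all sizes. Its second half uses squarefree Gr\"obner degeneration, Alexander duality, and a long analysis of cancellation in iterated mapping cones for two different orderings.

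Our proof uses none of this. In Section \ref{sec:eq}, we add a rank one matrix to $\bdH$ and inspect one coefficient (Lemma \ref{lem:key}). This gives the Sagbi basis of $\calF(I)$ in every characteristic. The equations of both algebras follow by comparing leading monomials, and Nam's equality is a by-product. In Section \ref{sec:reg}, we return to Dinu's point of view and find that the regularity is decided by the single condition \eqref{eq:solvable}. Beyond textbook commutative algebra, we quote only general theorems: Sagbi deformation, the theorems of Hochster and Danilov--Stanley on normal semigroup rings, and Stanley's Gorenstein criterion.

Here is the full statement.

\begin{Theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The natural generators of $\calR(I)$ and of $\calF(I)$ are Sagbi bases. The defining ideals of both algebras have Gr\"obner bases of quadrics, obtained by lifting binomial relations among the initial monomials.
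\item The Rees algebra $\calR(I)$ is of fiber type: the equations of the symmetric algebra of $I$ and those of $\calF(I)$ generate its defining ideal.
\item The fiber cone $\calF(I)$ is a normal Cohen--Macaulay domain. It has rational singularities if $\operatorname{char}\KK=0$, and is $F$-rational otherwise.
\item The fiber cone $\calF(I)$ is Gorenstein if and only if $c\le r+d+1$ or $c=2r+d$.
\item Put $s=\floor{(c-r)/(d+1)}$. The regularity and the $a$-invariant of $\calF(I)$ are as follows, and the reduction number of $I$ equals $\reg\calF(I)$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
&\reg\calF(I)&-a(\calF(I))\\ \hline
2r+d\le c&N-\ceil{N/r}&\ceil{N/r}\\
r+d<c<2r+d&N-d-2-\ceil{\frac{2r+d-c}{s}}&d+2+\ceil{\frac{2r+d-c}{s}}\\
r<c\le r+d&(r-1)(c-r-1)&c\\
c=r&0&1
\end{array}
\]
\end{enumerate}
\end{Theorem}

Theorem \ref{thm:main} departs from \cite{LS} in two ranges, in which the statements made there are false. The Gorenstein list of \cite{LS} omits the cases $r+2\le c\le r+d-1$, and the regularity given there is too small when $r+2d+2\le c\le 2r+d-2$. Remark \ref{rmk:compare} gives a counterexample to each. For all other parameters the statements agree. Our references to \cite{LS} and \cite{Dinu} are to the arXiv versions.

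\section{Defining equations}\label{sec:eq}

In this section we prove parts (1)--(3) of Theorem \ref{thm:main}. We use the lexicographic order with $t>x_1>\dots>x_N$ on $R[t]$ and on $R$.

\begin{Notation}
Write $[n]=\{1,\dots,n\}$. A \emph{chain} is a sequence $\bdalpha=(\alpha_1,\dots,\alpha_r)$ in $[N]$ with $\alpha_j+d<\alpha_{j+1}$ for all $j<r$. We put $\bdx_\bdalpha=x_{\alpha_1}\cdots x_{\alpha_r}$, and let $J$ be the ideal generated by these monomials. A sequence of chains $(\bdalpha^1,\dots,\bdalpha^k)$ is \emph{sorted} if
\[
\alpha^1_1\le\dots\le\alpha^k_1\le\alpha^1_2\le\dots\le\alpha^k_2\le\dots\le\alpha^1_r\le\dots\le\alpha^k_r .
\]
A \emph{window} is a set of $d+1$ consecutive elements of $[N]$. For $\bda\in\RR^N$ and $W\subseteq[N]$, put $|\bda|_W=\sum_{i\in W}a_i$ and $|\bda|=|\bda|_{[N]}$.
\end{Notation}

Chains correspond to choices of columns $c_1<\dots<c_r$ of $\bdH$ through $\alpha_j=c_j+(j-1)d$. Let $M(\bdalpha)$ be the minor on these columns. In any submatrix of $\bdH$, the upper left entry is larger than all the others. Hence the leading term of $M(\bdalpha)$ is its diagonal $\bdx_\bdalpha$.

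We first describe the products of the monomials $\bdx_\bdalpha$. This is the sorting argument of Sturmfels \cite[Chapter 14]{Stu}, which was applied to chains in \cite{Nam,EHQ,Dinu}.

\begin{Lemma}\label{lem:sort}
For a monomial $\bdx^\bda$ of degree $rk$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bdx^\bda=\bdx_{\bdalpha^1}\cdots\bdx_{\bdalpha^k}$ for some chains $\bdalpha^1,\dots,\bdalpha^k$;
\item $|\bda|_W\le k$ for every window $W$;
\item $\bdx^\bda=\bdx_{\bdalpha^1}\cdots\bdx_{\bdalpha^k}$ for exactly one sorted sequence of chains.
\end{enumerate}
\end{Lemma}

\begin{proof}
A chain meets a window at most once, so (a) implies (b). Assume (b), and write $\bdx^\bda=x_{i_1}\cdots x_{i_{rk}}$ with $i_1\le\dots\le i_{rk}$. The only candidate in (c) is $\bdalpha^l=(i_l,i_{l+k},\dots,i_{l+(r-1)k})$. These are chains, since $i_{p+k}\le i_p+d$ would put $i_p,\dots,i_{p+k}$ into one window. Clearly (c) implies (a).
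\end{proof}

The next lemma is the main step.

\begin{Lemma}\label{lem:key}
Let $f\ne0$ be a $\KK$-linear combination of products of $k$ maximal minors of $\bdH$, and let $\ini(f)=\bdx^\bda$. Then $|\bda|_W\le k$ for every window $W$.
\end{Lemma}

\begin{proof}
Let $W=\{w,\dots,w+d\}$. Take new variables $\bdu=(u_0,\dots,u_{d-1})$ and $z$, and define $\bdv=(v_1,\dots,v_N)$ by
\[
v_i=u_jz^l,\qquad\text{where } i-w=ld+j,\quad 0\le j<d,\quad l\in\ZZ.
\]
Since $v_{i+d}=zv_i$, the rows of $\bdH(\bdv)$ are proportional. When a maximal minor of $\bdH(\bdx+\bdv)=\bdH(\bdx)+\bdH(\bdv)$ is expanded multilinearly in the rows, every term that uses two rows of $\bdH(\bdv)$ vanishes. Therefore
\begin{equation}\label{eq:degu}
f(\bdx+\bdv)\in R[\bdu,z^{\pm1}]\quad\text{has degree at most $k$ in $\bdu$.}
\end{equation}

Let $\bdb$ agree with $\bda$ on $W$ and vanish elsewhere. We claim that, for $\bdb'\in\NN^N$,
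\begin{equation}\label{eq:claim}
\bdv^{\bdb'}=\bdv^{\bdb}\ \text{ and }\ \bdb'\ne\bdb\quad\Longrightarrow\quad\bdx^{\bdb'}>\bdx^{\bdb}.
\end{equation}
This is clear if $b'_i>0$ for some $i<w$, so suppose otherwise. The monomials $v_i$ with $i\in W$ are $u_0,\dots,u_{d-1},u_0z$, which are algebraically independent. Hence $b'_i>0$ for some $i>w+d$. Give $u_0$ weight $1$, give $z$ weight $-1$, and give the other $u_j$ weight $0$. Then $v_w$ has weight $1$, the monomials $v_{w+1},\dots,v_{w+d}$ have weight $0$, and all later $v_i$ have negative weight. Comparing weights in $\bdv^{\bdb'}=\bdv^\bdb$ gives $b'_w>b_w$, which proves \eqref{eq:claim}.

Write $f=\sum f_\bde\bdx^\bde$. The coefficient of the monomial $\bdx^{\bda-\bdb}\bdv^\bdb$ in $f(\bdx+\bdv)$ is
\[
\sum_{\bdb':\ \bdv^{\bdb'}=\bdv^\bdb}f_{\bda-\bdb+\bdb'}\prod_{i=1}^N\binom{a_i-b_i+b'_i}{b'_i}.
\]
The terms with $\bdb'\ne\bdb$ vanish, because $\bdx^{\bda-\bdb+\bdb'}>\ini(f)$ by \eqref{eq:claim}. For $\bdb'=\bdb$ every binomial coefficient is $1$, because $b_i\in\{0,a_i\}$. So the coefficient is $f_\bda\ne0$. As $\bdv^\bdb$ has degree $|\bda|_W$ in $\bdu$, the lemma follows from \eqref{eq:degu}.
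\end{proof}

\begin{Remark}
The substitution $\bdx\mapsto\bdx+\bdv$ comes from the theory of joins, whose initial ideals were bounded by Simis and Ulrich \cite{SU}. Sullivant \cite{Sul} applied their bound to symbolic powers, and Nam's work builds on his. In that language, Lemma \ref{lem:key} is one graded piece of the inclusion $\ini(P^{(m)})\subseteq\ini(P)^{(m)}$, where $P$ is the ideal of the scroll and $m=(r-1)k$. The saving here is that this piece can be checked directly, and that no other is needed.
\end{Remark}

\begin{Theorem}\label{thm:sagbi}
The products $M(\bdalpha^1)\cdots M(\bdalpha^k)$ with $(\bdalpha^1,\dots,\bdalpha^k)$ sorted form a basis of $\calF(I)_k$. Moreover $\ini(\calF(I))=\calF(J)$, that is, the maximal minors are a Sagbi basis.
\end{Theorem}

\begin{proof}
By Lemmas \ref{lem:sort} and \ref{lem:key}, every nonzero $f\in\calF(I)_k$ has the same initial monomial as exactly one sorted product. This gives the second assertion and the linear independence. Subtracting a multiple of that product lowers $\ini(f)$, so the sorted products span.
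\end{proof}

We turn to the equations. Take a variable $Y_\bdalpha$ for each chain, and consider the surjections of $R$-algebras
\[
\varphi\colon R[\bdY]\to\calR(I),\quad Y_\bdalpha\mapsto M(\bdalpha)t,
\qquad\qquad
\pi\colon R[\bdY]\to\calR(J),\quad Y_\bdalpha\mapsto\bdx_\bdalpha t.
\]
Then $\ini(\varphi(m))=\pi(m)$ for every monomial $m$. The defining ideals of $\calR(I)$ and $\calF(I)$ are $\ker\varphi$ and $\ker\varphi\cap\KK[\bdY]$. We use the same two families of relations as \cite{LS}.

Call $\{\bdalpha,\bdbeta\}$ \emph{unsorted} if neither $(\bdalpha,\bdbeta)$ nor $(\bdbeta,\bdalpha)$ is sorted. For such a pair, expanding $M(\bdalpha)M(\bdbeta)$ as in the last proof gives an element of $\ker\varphi$ of the form
\begin{equation}\label{eq:Q}
Y_\bdalpha Y_\bdbeta-\sum_{i=1}^n\mu_iY_{\bdalpha^i}Y_{\bdbeta^i},
\end{equation}
where each $(\bdalpha^i,\bdbeta^i)$ is sorted, $\mu_i\in\KK$, $\mu_1=1$, and $\bdx_\bdalpha\bdx_\bdbeta=\bdx_{\bdalpha^1}\bdx_{\bdbeta^1}>\bdx_{\bdalpha^2}\bdx_{\bdbeta^2}>\cdots$.

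Next, choose columns $c_1<\dots<c_{r+1}$ and a row $j$ of $\bdH$. Let $\bdgamma^l$ be the chain of the $r$ columns that remain when $c_l$ is omitted. Expanding a determinant in which row $j$ is repeated shows that $\ker\varphi$ contains the Eagon--Northcott relation
\begin{equation}\label{eq:L}
\sum_{l=1}^{r+1}(-1)^{l}x_{c_l+(j-1)d}\,Y_{\bdgamma^l}.
\end{equation}

We order the monomials $m=\bdx^\bde Y_{\bdalpha^1}\cdots Y_{\bdalpha^k}$ by comparing first $\pi(m)$, then $\bdx^\bde$, and then the weight
\[
\omega(m)=\sum_{l=1}^k\sum_{U}|\bdalpha^l\cap U|^2,
\]
where $U$ runs over all intervals in $[N]$. Remaining ties are broken by any fixed term order. The result is a term order on $R[\bdY]$. The sum of squares is a familiar way of realizing the sorting order of \cite[Chapter 14]{Stu}.

\begin{Lemma}\label{lem:lead}
The leading monomial of \eqref{eq:Q} is $Y_\bdalpha Y_\bdbeta$. The leading monomials of the relations \eqref{eq:L} are the $x_iY_\bdalpha$ with $\alpha_{j-1}+d<i<\alpha_j$ for some $j\in[r]$, where $\alpha_0\coloneqq-d$.
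\end{Lemma}

\begin{proof}
For \eqref{eq:Q} we need $\omega(Y_{\bdalpha^1}Y_{\bdbeta^1})<\omega(Y_\bdalpha Y_\bdbeta)$. The two pairs have the same entries, and the sorted pair shares the entries in each interval as evenly as possible. So the inequality holds unless $|\bdalpha\cap U|$ and $|\bdbeta\cap U|$ differ by at most $1$ for every $U$. In that case the numbers $|\bdalpha\cap[i]|-|\bdbeta\cap[i]|$, for $0\le i\le N$, differ pairwise by at most $1$. After exchanging $\bdalpha$ and $\bdbeta$ if necessary, they all lie in $\{0,1\}$. This says that $(\bdalpha,\bdbeta)$ is sorted, a contradiction.

Let $m_l$ be the image under $\pi$ of the $l$-th monomial of \eqref{eq:L}. The chains $\bdgamma^l$ and $\bdgamma^{l+1}$ differ only in position $l$, so
\[
\frac{m_l}{m_{l+1}}=\frac{x_{c_l+(j-1)d}\;x_{c_{l+1}+(l-1)d}}{x_{c_l+(l-1)d}\;x_{c_{l+1}+(j-1)d}}.
\]
Thus $m_1<\dots<m_j=m_{j+1}>\dots>m_{r+1}$, and the tie is won by $x_{c_j+(j-1)d}Y_{\bdgamma^j}$. Put $i=c_j+(j-1)d$, $\bdalpha=\bdgamma^j$ and $c_0=0$. The condition $c_{j-1}<c_j<c_{j+1}$ then reads $\alpha_{j-1}+d<i<\alpha_j$.
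\end{proof}

\begin{Theorem}\label{thm:equations}
The relations \eqref{eq:Q} and \eqref{eq:L} form a Gr\"obner basis of the defining ideal of $\calR(I)$, and the relations \eqref{eq:Q} form the reduced Gr\"obner basis of that of $\calF(I)$. They lift binomial Gr\"obner bases for $\calR(J)$ and $\calF(J)$. Moreover, $\calR(I)$ is of fiber type and $\ini(\calR(I))=\calR(J)$. In particular, $\ini(I^k)=J^k$ for all $k$.
\end{Theorem}

\begin{proof}
Call a monomial $m=\bdx^\bde Y_{\bdalpha^1}\cdots Y_{\bdalpha^k}$ \emph{standard} if none of the leading monomials in Lemma \ref{lem:lead} divides it. We show that a standard $m$ is determined by $\pi(m)$.

The exponent of $t$ gives $k$. Any two of the chains form a sorted pair in some order, so we may number the chains to increase componentwise, and then the whole sequence is sorted. Let $i_1\le\dots\le i_{rk}$ be its entries, and put $i_p=-d$ for $p\le0$. Then $i_p$ is the least index $i>i_{p-k}+d$ such that $x_i$ divides
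\[
\pi(m)/(x_{i_1}\cdots x_{i_{p-1}})=\bdx^\bde x_{i_p}\cdots x_{i_{rk}}t^k .
\]
Indeed, $(i_{p-k},i_p)=(\alpha^l_{j-1},\alpha^l_j)$ for some $l$ and $j$. For a smaller such $i$, the variable $x_i$ would divide $\bdx^\bde$, and the leading monomial $x_iY_{\bdalpha^l}$ would divide $m$. So $\pi(m)$ determines $i_1,i_2,\dots$ in turn, and then $\bde$.

Hence the images under $\varphi$ of the standard monomials have distinct initial monomials, and are linearly independent. The remainder of an element of $\ker\varphi$ on division by \eqref{eq:Q} and \eqref{eq:L} is a combination of standard monomials that lies in $\ker\varphi$, so it is zero. This is the Gr\"obner basis property. Division within $\KK[\bdY]$ uses only the relations \eqref{eq:Q}, whose trailing monomials are standard. Keeping in each relation the two terms with the largest image under $\pi$ gives binomials in $\ker\pi$, and the same argument applies to them.

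The relations \eqref{eq:L} are linear in $\bdY$, so they are equations of the symmetric algebra. Thus $\calR(I)$ is of fiber type. Finally, as $m$ runs over the standard monomials, the $\varphi(m)$ form a basis of $\calR(I)$ and their initial monomials $\pi(m)$ form a basis of $\calR(J)$. So $\ini(\calR(I))=\calR(J)$.
\end{proof}

We close the section with the singularities. For $\bda\in\RR^N$ put $\deg\bda=|\bda|/r$, and let
\begin{equation}\label{eq:cone}
\begin{aligned}
C&=\{\bda\in\RR^N\mid \bda\ge0\text{ and }|\bda|_W\le\deg\bda\text{ for all windows }W\},\\
S&=\{\bda\in C\cap\ZZ^N\mid\deg\bda\in\ZZ\}.
\end{aligned}
\end{equation}
Lemma \ref{lem:sort} says that $\calF(J)$ is the semigroup ring $\KK[S]$, graded by $\deg$.

\begin{Proposition}\label{prop:sing}
The fiber cone $\calF(I)$ is a normal Cohen--Macaulay domain. It has rational singularities in characteristic zero and is $F$-rational in positive characteristic.
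\end{Proposition}

\begin{proof}
By \cite[Corollary 2.3]{CHV}, a graded subalgebra of a polynomial ring has these properties whenever its initial algebra is finitely generated and normal. Here the initial algebra is $\KK[S]$, by Theorem \ref{thm:sagbi}. It is normal because $S$ is the intersection of a rational cone with a lattice.
\end{proof}

\section{Regularity of the fiber cone}\label{sec:reg}

In this section we prove parts (4) and (5) of Theorem \ref{thm:main}. We reduce them to questions on lattice points, and answer those separately for $c>r+d$ and for $c\le r+d$.

\subsection{Interior lattice points}\label{ss:interior}

Let $S^\circ$ be the set of elements of $S$ in the relative interior of $C$. We need the following general facts.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The normal semigroup ring $\KK[S]$ is Cohen--Macaulay of dimension $\dim C$. Its graded canonical module is the ideal spanned by the $\bdx^\bda$ with $\bda\in S^\circ$. These are the theorems of Hochster and Danilov--Stanley \cite[Theorem 6.3.5]{BH}.
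\item Let $A$ be a standard graded Cohen--Macaulay $\KK$-algebra with Hilbert series $h_A(z)/(1-z)^{\dim A}$. Then $\reg A=\deg h_A=\dim A+a(A)$. If $A$ is a domain, it is Gorenstein if and only if $h_A$ is palindromic \cite[Theorem 4.4]{Sta}.
\end{enumerate}
By Theorem \ref{thm:sagbi} and Proposition \ref{prop:sing}, the algebras $\calF(I)$ and $\KK[S]$ are Cohen--Macaulay domains with the same Hilbert series. Put $\delta=\min\{\deg\bda\mid\bda\in S^\circ\}$. For both $A=\calF(I)$ and $A=\calF(J)$, we obtain
\begin{gather}
\dim A=\dim C,\qquad a(A)=-\delta,\qquad\reg A=\dim C-\delta,\label{eq:invariants}\\
A\text{ is Gorenstein}\iff S^\circ=\bdp+S\text{ for some }\bdp\in S^\circ.\label{eq:gor}
\end{gather}
Note that $\bdp+S\subseteq S^\circ$ for every $\bdp\in S^\circ$.

This approach to $\KK[S]$ is that of Dinu \cite{Dinu}, who found the dimension, and found $\delta$ in the Gorenstein cases on her list. Hibi and Solus \cite{HS} treated a cyclic analogue. As they do, we build interior points by adding a well-spaced vector to $\one=(1,\dots,1)$. We write $\one_T$ for the indicator vector of $T\subseteq[N]$.

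\subsection{The \texorpdfstring{$r+d<c$}{r+d<c} case}

Here $N>r(d+1)$, so $\one$ satisfies all the inequalities in \eqref{eq:cone} strictly. Hence $\dim C=N$, and the interior of $C$ is defined by the strict inequalities. Put
\[
\varepsilon=2r+d-c=r(d+2)-N.
\]
For $h\in\ZZ$, the elements of $S^\circ$ of degree $h+d+2$ are therefore the vectors $\one+\bdb$ with
\begin{equation}\label{eq:b}
\bdb\in\NN^N,\qquad|\bdb|=rh+\varepsilon,\qquad|\bdb|_W\le h\ \text{ for all windows }W.
\end{equation}
Let $T=\{i\in[N]\mid i\equiv1\bmod(d+1)\}$. This set meets every window exactly once. It has $\ceil{N/(d+1)}=r+s$ elements, where $s=\floor{(c-r)/(d+1)}\ge1$.

\begin{Proposition}\label{prop:delta}
If $2r+d\le c$, then $\delta=\ceil{N/r}$. If $r+d<c<2r+d$, then $\delta=d+2+\ceil{\varepsilon/s}$.
\end{Proposition}

\begin{proof}
The system \eqref{eq:b} has a solution if and only if
\begin{equation}\label{eq:solvable}
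0\le rh+\varepsilon\le(r+s)h.
\end{equation}
The condition is necessary because $r+s$ windows cover $[N]$. It is sufficient because we can then distribute $rh+\varepsilon$ units over $T$, with at most $h$ in each position. The least integer $h$ satisfying \eqref{eq:solvable} is $\ceil{-\varepsilon/r}=\ceil{N/r}-d-2$ if $\varepsilon\le0$, and is $\ceil{\varepsilon/s}$ if $\varepsilon>0$.
\end{proof}

\begin{Proposition}\label{prop:gor}
For $c>r+d$, the fiber cone $\calF(I)$ is Gorenstein if and only if $c=r+d+1$ or $c=2r+d$.
\end{Proposition}

\begin{proof}
We use \eqref{eq:gor}. If $c=2r+d$, then $\varepsilon=0$, and \eqref{eq:b} says that $\bdb$ is an element of $S$ of degree $h$. So $S^\circ=\one+S$.

If $c=r+d+1$, then $N=r(d+1)+1$, $|T|=r+1$ and $\varepsilon=r-1$. The vector $(r-1)\one_T$ solves \eqref{eq:b} with $h=r-1$. Let $\bdb$ be a solution for any $h$. For $i\in T$, the set $[N]\setminus\{i\}$ is a union of $r$ windows, so $b_i\ge|\bdb|-rh=r-1$. Thus $\bdb-(r-1)\one_T$ is nonnegative. It has degree $h-r+1$ and window sums at most $h-r+1$, so it lies in $S$. Hence $S^\circ=\one+(r-1)\one_T+S$.

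Conversely, suppose that $c\ge r+d+2$ and $S^\circ=\bdp+S$. Then $\bdp+\bdg\in S^\circ$ forces $\bdg\in S$. As $N\ge r(d+1)+2$, the disjoint sets $\{1+j(d+1)\mid0\le j\le r\}$ and $\{2+j(d+1)\mid0\le j\le r\}$ lie in $[N]$. Given $i$, let $T'$ be one of them that avoids $i$. The vector $\bdg=\one_{T'}-\one_{\{i\}}$ has degree $1$ and window sums at most $1$, but it is not in $S$. If $p_i\ge2$, then $\bdp+\bdg\in S^\circ$, a contradiction. So $\bdp=\one$, and $N/r=\deg\bdp$ is an integer greater than $d+1$.

Now let $T''$ consist of the first $r-1$ elements of $T$. The vector $\bdg=\one_{T''}+\one_{\{1\}}$ has degree $1$ and window sums at most $2$, and it is not in $S$ since $g_1=2$. If $N/r\ge d+3$, then $\one+\bdg\in S^\circ$, again a contradiction. So $N=r(d+2)$, that is, $c=2r+d$.
\end{proof}

\subsection{The \texorpdfstring{$c\le r+d$}{c<=r+d} case}

When $c=r$, the fiber cone is a polynomial ring in one variable. It is Gorenstein, and $\dim C=\delta=1$.

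\begin{Proposition}\label{prop:small}
If $r<c\le r+d$, then $\calF(I)$ is Gorenstein, $\dim C=r(c-r)+1$, and $\delta=c$.
\end{Proposition}

\begin{proof}
The diagonals of the maximal minors use only the entries of $\bdH$ in positions $(j,l)$ with $j\le l\le j+c-r$. For $d\ge c-r$ these entries are distinct variables. So the graded algebra $\KK[S]$ is the same for all such $d$, and as in \cite{Dinu} we may assume $d=c-r$.

Now $N=r(d+1)$, and $[N]$ is the disjoint union of consecutive windows $B_1,\dots,B_r$, which we call \emph{blocks}. Every $\bda\in C$ has $|\bda|_{B_j}=\deg\bda$ for all $j$. Let $\bdp$ be the vector whose restriction to $B_j$ is
\[
(r+1-j,\underbrace{1,\dots,1}_{d-1},j).
\]
It has sum $c$ on each block and sum $c-1$ on every other window. So $\deg\bdp=c$, and $\bdp$ strictly satisfies all the inequalities in \eqref{eq:cone} except those of the blocks. Hence $\dim C=N-(r-1)=r(c-r)+1$. Moreover, $S^\circ$ consists of the $\bda\in S$ with positive entries such that $|\bda|_W\le\deg\bda-1$ for every window $W$ that is not a block.

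Let $\bda\in S^\circ$. Comparing a block with its shift one step to the right shows that the first entries of $\bda$ in $B_1,\dots,B_r$ strictly decrease. Shifting to the left shows that the last entries strictly increase. Thus $\bda-\bdp\ge0$. Also $|\bda-\bdp|_W\le\deg\bda-c$ for every window $W$, so $\bda-\bdp\in S$. Therefore $S^\circ=\bdp+S$.
\end{proof}

By \eqref{eq:invariants}, Propositions \ref{prop:delta}, \ref{prop:gor} and \ref{prop:small} give part (4) of Theorem \ref{thm:main} and the table in part (5). Only the reduction number remains. As usual, it is computed at the homogeneous maximal ideal, after extending $\KK$ to an infinite field if necessary.

\begin{Corollary}
The reduction numbers of $I$ and of $\ini(I)=J$ both equal $\reg\calF(I)$.
\end{Corollary}

\begin{proof}
Let $A$ be the fiber cone of either ideal. A minimal reduction is generated by lifts of a linear system of parameters $\bm\theta$ of $A$. By Nakayama's lemma, its reduction number is the top degree of $A/(\bm\theta)$. Since $A$ is Cohen--Macaulay, this quotient has Hilbert series $h_A(z)$, whose degree is $\reg A=\reg\calF(I)$.
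\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{Remark}\label{rmk:compare}
We compare the results with those of \cite{LS}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The Gorenstein list in \cite[Theorem 1.1(4)]{LS} is $c\in\{r,r+1,r+d,r+d+1,2r+d\}$. It is taken from \cite{Dinu}, where the range $r+2\le c\le r+d-1$ is reduced to the case $c=r+d$ but is then left out of the final statement. For example, $\bdH_{2,4,4}$ is a generic $2\times4$ matrix. Its fiber cone is defined by the Pl\"ucker quadric and so is Gorenstein, although $4\notin\{2,3,6,7,8\}$.

\item For $r+d<c<2r+d$, the regularity stated in \cite[Theorem 3.1]{LS} is
\[
dr-2r-3d+2c-2=N-d-2-\varepsilon .
\]
This equals our value exactly when $s=1$ or $\varepsilon=1$. It is too small when $r+2d+2\le c\le2r+d-2$, and so are the $a$-invariant and the reduction number derived from it. The first instance is $(r,c,d)=(5,9,1)$, where $N=13$ and the formula of \cite{LS} would give $\delta=5$. However,
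\[
(2,1,2,1,2,1,2,1,2,1,2,1,2)
\]
has degree $20/5=4$ and all its window sums equal $3$, so it lies in $S^\circ$. The regularity is $9$ and not $8$. The gap is in Step (III) of \cite[Subsection 3.5]{LS}. There an inequality is proved along the move $(r,c)\mapsto(r+1,c+1)$, and equality is inferred from the cases $c=2r+d-1$ and $c=r+d+1$. But the move preserves $c-r$, so it does not lead from an intermediate case to the case $c=r+d+1$.
\end{enumerate}
\end{Remark}

\end{document}
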